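\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\hf}{\tfrac12}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\tensor}{\otimes}
\numberwithin{equation}{section}

\begin{document}
\title{Wilson functions as Racah coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groenevelt showed that the Racah coefficients for the representations $\pi^+\tensor\pi^-\tensor\pi^+$ and $\pi^+\tensor\pi^P\tensor\pi^-$ of $\su(1,1)$ are Wilson functions. We give a short proof, which includes the discrete spectrum. Both representations are generated by tensors in which two factors are extremal weight vectors. On these tensors the recoupling identity becomes a single integral, and we evaluate it with a beta integral and one of Barnes' lemmas.
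\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Racah coefficients of $\su(1,1)$, the kernels that connect the two ways of decomposing a $3$-fold tensor product. For three positive discrete series they are Racah polynomials, see \cite{VdJ}. Groenevelt \cite[Thms.~4.5 and 5.4]{Gr06} proved that for $\pi^+\tensor\pi^-\tensor\pi^+$ and $\pi^+\tensor\pi^P\tensor\pi^-$ they are Wilson functions. These are the $_7F_6$-functions that he had introduced in \cite{Gr03} as the kernels of two unitary integral transforms.

The proof in \cite{Gr06} first shows that the Racah coefficient is independent of the weight. It then expands the coefficient in continuous dual Hahn polynomials, which produces an infinite series of products of two $_3F_2$-functions. The essential step, the summation of this series, is imported from \cite[Cor.~6.4]{Gr03}, and the asymptotics of the Wilson function are needed to justify the expansion. Closely related kernels were later obtained as limits of quantum group $6j$-symbols \cite{MTV} and from the Jacobi transform \cite{HvR}. For three principal series see \cite{DI}, \cite{VW}.

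Our goal is a proof that needs no bilinear summation and no theory of Wilson functions. The identity that defines the Racah coefficient is equivariant, so it only has to be checked on generators. There are generators on which the Clebsch--Gordan maps are elementary. The identity then reduces to Lemma \ref{lem:I} or Lemma \ref{lem:II}, and each of these follows from two classical integrals. The existence of the kernel and its independence of the weight are part of the conclusion. From \cite{Gr03} and \cite{Gr06} we take only definitions.

Several ingredients are not new. Specializing the recoupling identity to extremal vectors is a classical device in the polynomial case \cite{VdJ}. The Barnes integral for the Wilson function goes back to Bailey \cite{Ba} and is used in \cite{MTV}. Lemma \ref{lem:I} is \cite[Thm.~6.7]{Gr03} in another basis of polynomials. Evaluations of the kind in Lemma \ref{lem:II} occur in \cite{St} and \cite{Gr07}, and Neretin \cite{Ne} uses Barnes' lemmas for similar integrals. What we add is the reduction to generators, and direct proofs of the two lemmas.

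Section \ref{sec:rep} fixes notation and lists the classical formulas we use. Section \ref{sec:CG} defines the Racah coefficients and finds the generators. The two tensor products are treated in sections \ref{sec:I} and \ref{sec:II}. Numbered references to \cite{Gr06} are to the arXiv version.

We write $f(a\pm b)=f(a+b)f(a-b)$, also for Pochhammer symbols; two signs $\pm$ give four factors.

\section{Representations of $\su(1,1)$ and gamma integrals}\label{sec:rep}

\subsection{The Lie algebra $\su(1,1)$}
The generators $H,E,F$ satisfy $[H,E]=2E$, $[H,F]=-2F$, $[E,F]=H$, $H^*=H$ and $E^*=-F$. Each representation that we need has a parameter $x$ and an orthonormal basis $\{e_\la\}$, labelled by the weights, with
\begin{equation}\label{eq:action}
He_\la=2\la e_\la,\quad Ee_\la=\sqrt{(\la+\hf)^2+x^2}\,e_{\la+1},\quad Fe_\la=-\sqrt{(\la-\hf)^2+x^2}\,e_{\la-1}.
\end{equation}
For the principal series $\pi^P_{x,\eps}$ we have $x\geq0$ and $\la\in\eps+\Z$, where $x=0$, $\eps\in\hf+\Z$ is excluded. For the discrete series $\pi^\pm_k$, $k>0$, we have $x=i(\hf-k)$ and $\la\in\pm(k+\Z_{\geq0})$. We write $V(x)$ for any of these, and $u=e_{\pm k}$ for the extremal vector of $\pi_k^\pm$. So $Fu=0$ in $\pi^+_k$ and $Eu=0$ in $\pi^-_k$. Homomorphisms are taken on finite linear combinations of basis vectors.

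\subsection{Gamma integrals}
Let $\Re a_j>0$. The de Branges--Wilson integral \cite[\S3.6]{AAR} and its limit case are
\begin{align}
\frac1{2\pi}\int_0^\infty\frac{\prod_{j=1}^4\Ga(a_j\pm ix)}{\Ga(\pm2ix)}\,dx&=\frac{\prod_{j<l}\Ga(a_j+a_l)}{\Ga(a_1+a_2+a_3+a_4)},\label{eq:beta4}\\
\frac1{2\pi}\int_0^\infty\frac{\prod_{j=1}^3\Ga(a_j\pm ix)}{\Ga(\pm2ix)}\,dx&=\Ga(a_1+a_2)\Ga(a_1+a_3)\Ga(a_2+a_3).\label{eq:beta3}
\end{align}
By dominated convergence one $a_j$ in \eqref{eq:beta3} may be zero. Barnes' lemmas \cite[Thms.~2.4.2 and 2.4.3]{AAR} state that
\begin{align}
\frac1{2\pi i}\int\Ga(C-s)\Ga(D-s)\prod_{j=1}^2\Ga(A_j+s)\,ds&=\frac{\prod_{j=1}^2\Ga(A_j+C)\Ga(A_j+D)}{\Ga(A_1+A_2+C+D)},\label{eq:B1}\\
\frac1{2\pi i}\int\frac{\Ga(C-s)\Ga(D-s)}{\Ga(\Sigma+s)}\prod_{j=1}^3\Ga(A_j+s)\,ds&=\prod_{j=1}^3\frac{\Ga(A_j+C)\Ga(A_j+D)}{\Ga(\Sigma-A_j)},\label{eq:B2}
\end{align}
where $\Sigma=A_1+A_2+A_3+C+D$. Paths in $s$ run from $-i\infty$ to $i\infty$ and separate the increasing from the decreasing sequences of poles. We also use that the continuous dual Hahn polynomial
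\begin{equation}\label{eq:S}
S_n(y;a,b,c)=\sum_{j=0}^n(-1)^j\binom nj(a\pm iy)_j\,(a+b+j)_{n-j}(a+c+j)_{n-j}
\end{equation}
is symmetric in $a,b,c$ \cite[Cor.~3.3.5]{AAR}.

An integral without limits over a representation parameter is taken with respect to Lebesgue measure on $(0,\infty)$ plus counting measure on the negative imaginary axis. For $t\in\R$ put
\[
\om_t(y)=\begin{cases}\dfrac{\pi}{2\,\Ga(\pm2iy)\sin\pi(t\pm iy)},&y>0,\\[2mm] 2|y|,&y\in i(t+\Z),\ \Im y<0,\end{cases}
\qquad \te_t(y)=\frac{\om_t(y)}{\Ga(1-t\pm iy)},
\]
and let both be zero elsewhere. For $y>0$ the reflection formula gives $\te_t(y)=\Ga(t\pm iy)/(2\pi\Ga(\pm2iy))$. The point masses of $\te_t$ lie at $y=i(t+j)$, with $j\in\Z_{\geq0}$ and $t+j<0$. They are positive and continuous in $t$, and for $2t\notin\Z$ they equal $2\pi i$ times the residues of the last expression. Moreover
\begin{equation}\label{eq:shift}
\om_{t+1}=\om_t,\qquad \te_{t+n}(y)=(t\pm iy)_n\,\te_t(y).
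\end{equation}
Finally, put
\[
w(y;A,B,t)=\frac{\Ga(A\pm iy)\Ga(B\pm iy)}{\Ga(A+B)\Ga(A+t)\Ga(B+t)}\,\te_t(y),
\]
where a negative parameter, if there is one, is moved to the last place. This is the probability density for the continuous dual Hahn polynomials \cite{Wi}. We use it when $B=\overline A$, $\Re A>0$ and $A+t\notin\Z_{\leq0}$, and when the parameters are real with positive pairwise sums.

\section{Clebsch--Gordan coefficients}\label{sec:CG}

\subsection{$2$-fold tensor products}
The following decompositions are known, see \cite[Thm.~2.2]{GK} and \cite[\S3]{Gr06}. They enter the definition of the Racah coefficients, and we include a proof to fix the normalization. Besides the principal series with $y>0$, the components $V(y)$ are the following discrete series with $L>\hf$:
\begin{itemize}
\item in $\pi^+_k\tensor\pi^P_{x,\eps}$, the $\pi^+_L$ with $L\in k+\eps+\Z$;
\item in $\pi^+_k\tensor\pi^-_{k'}$ with $k+k'\geq\hf$, the $\pi^+_L$ with $L\in k-k'-\Z_{\geq0}$ and the $\pi^-_L$ with $L\in k'-k-\Z_{\geq0}$.
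\end{itemize}

\begin{prop}\label{prop:CG}
In both cases there is, for each listed $V(y)$, a unique homomorphism $C_y:\pi_k^+\tensor V(x)\to V(y)$ with
\begin{equation}\label{eq:CG+}
C_y(u\tensor e_\la)=\sqrt{w(y;k+ix,k-ix,\hf-k-\la)}\;e_{\la+k}.
\end{equation}
The map $v\mapsto(C_yv)_y$ extends to a unitary equivalence onto $\int^\oplus V(y)\,dy$.
\end{prop}

\begin{proof}
Write $w_\la$ for the density in \eqref{eq:CG+}. Since $\pi^+_k$ is freely generated from $u$ by $E$, a map on $u\tensor V(x)$ that commutes with $H$ and $F$ extends uniquely to a homomorphism. Commutation with $F$ is the identity $((\la-\hf)^2+x^2)w_{\la-1}=((\la+k-\hf)^2+y^2)w_\la$, which follows from $\Ga(z+1)=z\Ga(z)$.

Every vector is a combination of vectors $E^n(u\tensor e_\la)$, and $u\tensor V(x)$ is stable under $F=-E^*$. So an invariant Hermitian form is determined by its restriction to $u\tensor V(x)$. As $\int w_\la\,dy=1$, our map is an isometry. The basis vectors are analytic, so it intertwines the actions of the universal covering group. It is onto because the $V(y)$ are irreducible and inequivalent and every $C_y$ is non-zero.
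\end{proof}

The automorphism $(H,E,F)\mapsto(-H,-F,-E)$, together with $e_\la\mapsto e_{-\la}$, interchanges $\pi^+$ and $\pi^-$. It gives the decomposition of $V(x)\tensor\pi^-_k$, with
\begin{equation}\label{eq:CG-}
C_y(e_\la\tensor u)=\sqrt{w(y;k+ix,k-ix,\hf-k+\la)}\;e_{\la-k}.
\end{equation}
For $\pi^+\tensor\pi^-$ the two formulas define the same map, since they agree on the generator $u\tensor u$. The order of the factors is immaterial.

\subsection{$3$-fold tensor products}
For $v$ in an algebraic $3$-fold tensor product put
\[
J_1v(\tau,\rho)=C_\tau(C_\rho\tensor1)v,\qquad J_2v(\tau,\si)=C_\tau(1\tensor C_\si)v .
\]
Both lie in $V(\tau)$. Since $J_1$ and $J_2$ are unitary equivalences, $J_2J_1^{-1}$ is given by unitary operators $R_\tau$ between the multiplicity spaces. The \emph{Racah coefficient} is the kernel $R(\rho,\si)$ of $R_\tau$, in the sense that
\begin{equation}\label{eq:Racah}
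J_2v(\tau,\si)=\int R(\rho,\si)\,J_1v(\tau,\rho)\,d\rho\qquad\text{for all }v.
\end{equation}
In \cite[(4.2), (5.2)]{Gr06} this identity is written for weighted $L^2$-spaces. The coefficient used there is
\begin{equation}\label{eq:U}
U(\rho,\si)=\frac{R(\rho,\si)}{\|J_1v_*(\tau,\rho)\|\,\|J_2v_*(\tau,\si)\|},
\end{equation}
with $v_*=u\tensor u\tensor u$ in section \ref{sec:I} and $v_*=u\tensor e_\eps\tensor u$ in section \ref{sec:II}.

\begin{lem}\label{lem:gen}
Suppose that the factors are $\pi^+_k$, $V$ and $\pi^-_{k'}$, in any order. If a kernel satisfies \eqref{eq:Racah}, with an absolutely convergent integral, for all $v\in u\tensor V\tensor u$, then it does so for all $v$.
\end{lem}

\begin{proof}
The $v$ for which this holds form a submodule, because the action on $V(\tau)$ does not depend on $\rho$ or $\si$. Modulo terms in which $n+m$ has not increased, $E$ and $F$ act on $E^nu\tensor v\tensor F^mu$ by raising $n$, respectively $m$, by one. By induction on $n+m$, the submodule is the whole tensor product.
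\end{proof}

\section{Racah coefficients for $\pi^+\tensor\pi^-\tensor\pi^+$}\label{sec:I}

\subsection{Wilson functions}
For $p=(a,b,c,d)$ put $\de=\hf(b+c-a-d)$ and
\[
\tilde p=(\tilde a,\tilde b,\tilde c,\tilde d)=(a+\de,\,b-\de,\,c-\de,\,d+\de).
\]
We write $\phi(x,y;p)$ for the Wilson function denoted by $\phi_y(x;a,b,c,1-d)$ in \cite{Gr06}; note the change in the fourth parameter. By Bailey's formula \cite[\S4.4(4)]{Ba}, its definition as a $_7F_6$-series is equivalent to
\[
\phi(x,y;p)=\frac{\Ga(d-a)}{\Ga(a+b)\Ga(a+c)\Ga(d\pm ix)\Ga(\tilde d\pm iy)}\,
{}_4F_3\!\left(\genfrac{}{}{0pt}{}{a+ix,a-ix,\tilde a+iy,\tilde a-iy}{a+b,\,a+c,\,1+a-d};1\right)+(a\leftrightarrow d),
\]
with a limit taken if $a-d\in\Z$. This function is entire in $x$ and $y$. Its two terms are the sums of the residues at $s\in a+\Z_{\geq0}$ and $s\in d+\Z_{\geq0}$ in
\begin{equation}\label{eq:MB}
\begin{split}
\phi(x,y;p)={}&\frac1{\Ga(a\pm ix)\Ga(d\pm ix)\Ga(\tilde a\pm iy)\Ga(\tilde d\pm iy)}\\
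&\times\frac1{2\pi i}\int\frac{\Ga(s\pm ix)\Ga(s+\de\pm iy)\Ga(a-s)\Ga(d-s)}{\Ga(b+s)\Ga(c+s)}\,ds .
\end{split}
\end{equation}
The substitution $s\mapsto s-\de$ shows that $\phi(x,y;p)=\phi(y,x;\tilde p)$. We also put
\[
m(x;p)=\frac{\Ga(a\pm ix)\Ga(b\pm ix)\Ga(c\pm ix)\Ga(d\pm ix)}{2\pi\,\Ga(\pm2ix)}.
\]

\subsection{Racah coefficients}
Consider $\pi^+_{k_1}\tensor\pi^-_{k_2}\tensor\pi^+_{k_3}$. As in \cite{Gr06}, we assume that $\pi^+_{k_j}\tensor\pi^-_{k_2}$ has no discrete components for $j=1,3$, that is, $|k_j-k_2|\leq\hf\leq k_j+k_2$. Put $\eps=k_1-k_2+k_3$. Then either $\tau>0$, or $V(\tau)=\pi_L^+$ with $L\in\eps+\Z$ and $i\tau=L-\hf>0$. In this section
\begin{align*}
p&=(k_3+i\tau,\ k_1+k_2-\hf,\ k_1-k_2+\hf,\ k_3-i\tau),\\
\tilde p&=(k_1+i\tau,\ k_3+k_2-\hf,\ k_3-k_2+\hf,\ k_1-i\tau).
\end{align*}
So $b\geq0$, $0\leq c\leq1$ and $b+c>0$.

\begin{thm}\label{thm:I}
For every such $\tau$ and all $\rho,\si>0$,
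\[
R(\rho,\si)=\sqrt{m(\rho;p)\,m(\si;\tilde p)}\;\phi(\rho,\si;p).
\]
In particular, for $\tau>0$ and in the notation of \cite{Gr06},
\[
U=\frac{2\pi\,\Ga(2k_1)\Ga(2k_2)\Ga(2k_3)\Ga(\pm2i\tau)}{\Ga(k_2-k_1-k_3+\hf\pm i\tau)}\,
\phi_\rho(\si;k_1+i\tau,k_2+k_3-\hf,k_3-k_2+\hf,1-k_1+i\tau).
\]
\end{thm}

The proof uses one integral.

\begin{lem}\label{lem:I}
Let $y>0$, and let $n\in\Z_{\geq0}$ be such that $\eps+n$ is a weight of $V(\tau)$. Then
\[
\int_0^\infty\phi(x,y;p)\,(c\pm ix)_n\,m(x;p)\,dx=S_n(y;\tilde a,\tilde c,\tilde d).
\]
\end{lem}

\begin{proof}
Insert \eqref{eq:MB}; the factors $\Ga(a\pm ix)\Ga(d\pm ix)$ cancel. First let $\tau>0$, so that the path can be a vertical line in $\Re s>0$. By Stirling's formula the integrand of the double integral is $O\big((1+x+|s|)^Me^{-\pi\max(x,|\Im s|)}\big)$ for some $M$. We may therefore integrate over $x$ first. By \eqref{eq:beta3} with parameters $s,b,c+n$, the result is
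\begin{equation}\label{eq:step}
\frac{\Ga(b+c+n)}{\Ga(\tilde a\pm iy)\Ga(\tilde d\pm iy)}\,\frac1{2\pi i}\int\Ga(s+\de\pm iy)\Ga(a-s)\Ga(d-s)\,(c+s)_n\,ds.
\end{equation}
Expand $(c+s)_n=\sum_j(-1)^j\binom nj(a-s)_j(a+c+j)_{n-j}$ by the Chu--Vandermonde sum, and apply \eqref{eq:B1} to each term. This gives
\[
\sum_{j=0}^n(-1)^j\binom nj(\tilde a\pm iy)_j\,(a+c+j)_{n-j}(b+c+j)_{n-j}.
\]
Since $a+c=\tilde a+\tilde c$ and $b+c=\tilde a+\tilde d$, this is $S_n(y;\tilde a,\tilde c,\tilde d)$.

For $V(\tau)=\pi^+_L$ only the path needs attention. Now $a>0$, and $c+d=1+\eps-L$ is an integer with $c+d\geq1-n$. The poles of $\Ga(d-s)$ with $c+s\leq0$ are cancelled in \eqref{eq:MB} by $1/\Ga(c+s)$, and the others satisfy $s\geq1-c\geq0$. So the path can again be taken in $\Re s>0$, except that for $c=1$ a residue at $s=0$ may have to be added. Formula \eqref{eq:beta3} applies to that term too, since then $b=2k_2>0$. In \eqref{eq:step} the cancelled poles are zeros of $(c+s)_n$, so we can move the path to their left and finish as before.
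\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
By Lemma \ref{lem:gen} it suffices to check \eqref{eq:Racah} for $v_n=E^nu\tensor u\tensor u$. Since $Eu=0$ in $\pi^-_{k_2}$, formulas \eqref{eq:action} and \eqref{eq:CG+} give
\[
C_\rho(E^nu\tensor u)=E^nC_\rho(u\tensor u)=\sqrt{w(\rho;b,c,1-c)\,(c\pm i\rho)_n}\;e_{k_1-k_2+n}.
\]
Applying $C_\tau$ contributes the square root of $w(\tau;k_3+i\rho,k_3-i\rho,\hf-\eps-n)$. The denominator of this density contains $\Ga(1-c-n\pm i\rho)=\Ga(1-c\pm i\rho)/(c\pm i\rho)_n$. Hence
\begin{equation}\label{eq:J1}
J_1v_n=\sqrt{m(\rho;p)}\,(c\pm i\rho)_n\,\xi_n,\qquad
\xi_n=\sqrt{\frac{\te_{\frac12-\eps-n}(\tau)}{\Ga(2k_1)\Ga(2k_2)\Ga(2k_3)}}\;e_{\eps+n}.
\end{equation}
Here $\xi_n=0$ if $\eps+n$ is not a weight of $V(\tau)$. By \eqref{eq:action} and \eqref{eq:shift},
\[
E\xi_n=\big((\eps+n+\hf)^2+\tau^2\big)\xi_{n+1}=(\tilde c+\tilde a+n)(\tilde c+\tilde d+n)\,\xi_{n+1}.
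\]

Interchanging $k_1$ and $k_3$ in \eqref{eq:J1} gives $J_2v_j'=\sqrt{m(\si;\tilde p)}\,(\tilde c\pm i\si)_j\,\xi_j$ for $v_j'=u\tensor u\tensor E^ju$. On tensors with middle factor $u$, the operator $E$ is the sum of its commuting actions on the outer factors. So $v_n=\sum_j(-1)^j\binom njE^{n-j}v_j'$, and by \eqref{eq:S}
\begin{equation}\label{eq:J2}
J_2v_n=\sqrt{m(\si;\tilde p)}\;S_n(\si;\tilde c,\tilde a,\tilde d)\,\xi_n .
\end{equation}
By \eqref{eq:J1}, \eqref{eq:J2} and the symmetry of $S_n$, the identity \eqref{eq:Racah} for $v_n$ is Lemma \ref{lem:I}. The formula for $U$ follows from \eqref{eq:U}, the case $n=0$ of \eqref{eq:J1} and \eqref{eq:J2}, and $\phi(\rho,\si;p)=\phi(\si,\rho;\tilde p)$.
\end{proof}

\begin{rem}\label{rem:unique}
The kernel is unique almost everywhere among those for which the integrands in \eqref{eq:Racah} have an exponential moment, a class that contains the $L^2$-class used in \cite{Gr06}. Indeed, multiply the difference of two such kernels by the first non-zero $J_1v_n$. By \eqref{eq:J1} the product is orthogonal to all polynomials in $\rho^2$. Its cosine transform is analytic in a strip and has all derivatives zero at the origin, so it vanishes.
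\end{rem}

\section{Racah coefficients for $\pi^+\tensor\pi^P\tensor\pi^-$}\label{sec:II}
Consider $\pi^+_{k_1}\tensor\pi^P_{\rho,\eps}\tensor\pi^-_{k_3}$, with arbitrary $k_1,k_3>0$. The intermediate parameters are now called $\si$ for $J_1$ and $\zeta$ for $J_2$, and both have infinitely many discrete values. Let
\[
p=(k_1+i\rho,\,k_3+i\tau,\,k_3-i\tau,\,k_1-i\rho),\qquad
\tilde p=(k_3+i\rho,\,k_1+i\tau,\,k_1-i\tau,\,k_3-i\rho).
\]
For $\la\in\eps+\Z$ put $t=\hf-k_1-\la$ and $\tilde t=\hf-k_3+\la$, and let
\begin{gather*}
g(\si)=\Ga(k_1\pm i\rho\pm i\si)\Ga(k_3\pm i\tau\pm i\si),\qquad
\tilde g(\zeta)=\Ga(k_3\pm i\rho\pm i\zeta)\Ga(k_1\pm i\tau\pm i\zeta),\\
h=g\,\om_t,\qquad \tilde h=\tilde g\,\om_{\tilde t},\qquad
Q=\frac{\pi^2}{\sqrt{\sin\pi(k_1+t\pm i\rho)\,\sin\pi(k_3+t\pm i\tau)}} .
\end{gather*}
The quantities $h$, $\tilde h$ and $Q$ do not depend on the choice of $\la$.

\begin{thm}\label{thm:II}
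\textup{(i)} If $\tau>0$, then for all continuous and discrete values of $\si$ and $\zeta$,
\[
R(\si,\zeta)=Q^{-1}\sqrt{h(\si)\tilde h(\zeta)}\;\phi(\si,\zeta;p).
\]
\textup{(ii)} If $V(\tau)=\pi^+_L$, then $\si$ takes only the values $\si_n=i(\hf-L-k_3-n)$, $n\in\Z_{\geq0}$. With $r=\hf+L-k_1$,
\[
R(\si_n,\zeta)=\sqrt{W(\zeta)}\,P_n(\zeta^2),\qquad W(\zeta)=\Ga(k_3\pm i\rho\pm i\zeta)\Ga(k_1+L-\hf\pm i\zeta)\,\te_r(\zeta).
\]
Here $P_n$ is the orthonormal Wilson polynomial with parameters $k_3+i\rho$, $k_3-i\rho$, $k_1+L-\hf$, $r$ and positive leading coefficient.

\noindent\textup{(iii)} If $V(\tau)=\pi^-_L$, then \textup{(ii)} holds with $k_1\leftrightarrow k_3$ and $\si\leftrightarrow\zeta$.
\end{thm}

Again the proof uses one integral.

\begin{lem}\label{lem:II}
Let $\tau>0$, and let $t\in\R$ and $y\in\mathbb C$ be such that $a+t$, $d+t$, $\tilde a\pm iy$ and $\tilde d\pm iy$ are not in $\Z_{\leq0}$. Then
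\[
\int\phi(x,y;p)\,g(x)\,\te_t(x)\,dx=\frac{\Ga(k_1+t\pm i\rho)\,\Ga(k_3+t\pm i\tau)}{\Ga(k_1+k_3+t\pm iy)} .
\]
\end{lem}

\begin{proof}
For $t>0$ there are no point masses, and $g(x)\te_t(x)=m(x;p)\Ga(t\pm ix)$. Insert \eqref{eq:MB} with a path in $\Re s>0$. The estimate in the proof of Lemma \ref{lem:I} allows us to integrate over $x$ first. By \eqref{eq:beta4} with parameters $s,b,c,t$ we obtain
\[
\frac{\Ga(b+c)\Ga(b+t)\Ga(c+t)}{\Ga(\tilde a\pm iy)\Ga(\tilde d\pm iy)}\,\frac1{2\pi i}\int\frac{\Ga(s+\de\pm iy)\Ga(t+s)\Ga(a-s)\Ga(d-s)}{\Ga(b+c+t+s)}\,ds .
\]
Since $2\de+a+d=b+c$, formula \eqref{eq:B2} applies and gives the claim.

Now write the left side as $\hf\int_\R\phi(x,y;p)\,m(x;p)\Ga(t\pm ix)\,dx$. The function $\phi$ is entire, and the integrand decays exponentially, locally uniformly in $t$. So we may continue the identity analytically in $t$, keeping the poles $i(t+j)$ above the path and the poles $-i(t+j)$ below it. For $t<0$ with $2t\notin\Z$, moving the path back to $\R$ produces exactly the point masses of $\te_t$. The remaining values of $t$ follow by continuity.
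\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
Let $v_\la=u\tensor e_\la\tensor u$. By \eqref{eq:CG+} and \eqref{eq:CG-},
\begin{equation}\label{eq:JJ}
\begin{split}
J_1v_\la&=\sqrt{w(\si;k_1+i\rho,k_1-i\rho,t)\,w(\tau;k_3+i\si,k_3-i\si,1-t-k_3)}\;e_{\la+k_1-k_3},\\
J_2v_\la&=\sqrt{w(\zeta;k_3+i\rho,k_3-i\rho,\tilde t)\,w(\tau;k_1+i\zeta,k_1-i\zeta,1-\tilde t-k_1)}\;e_{\la+k_1-k_3}.
\end{split}
\end{equation}

(i) Put $Z=2\pi\Ga(2k_1)\Ga(2k_3)\Ga(\pm2i\tau)$, and note that $t+\tilde t=1-k_1-k_3$. The two square roots in \eqref{eq:JJ} are
\[
\frac{\sqrt{Nh(\si)}}{\Ga(1-t\pm i\si)}\qquad\text{and}\qquad\frac{\sqrt{\tilde N\tilde h(\zeta)}}{\Ga(k_1+k_3+t\pm i\zeta)},
\]
where
\[
N=\frac{\Ga(1-k_3-t\pm i\tau)}{Z\,\Ga(k_1+t\pm i\rho)},\qquad \tilde N=\frac{\Ga(k_3+t\pm i\tau)}{Z\,\Ga(1-k_1-t\pm i\rho)} .
\]
We have $h(\si)/\Ga(1-t\pm i\si)=g(\si)\te_t(\si)$. Lemma \ref{lem:II} applies with $y=\zeta$, because $\rho\neq0$ or $\eps\notin\hf+\Z$. It reduces \eqref{eq:Racah} for $v_\la$ to
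\[
Q=\Ga(k_1+t\pm i\rho)\,\Ga(k_3+t\pm i\tau)\sqrt{N/\tilde N},
\]
which is the reflection formula. Lemma \ref{lem:gen} finishes this case.

(ii) By section \ref{sec:CG}, $\pi_L^+$ occurs in $V(\si)\tensor\pi^-_{k_3}$ exactly when $\si=\si_j$ for some $j\geq0$. For $n\geq0$ choose $\la$ with $\la+k_1-k_3=L+n$. Then $it=\si_n$, so the first square root in \eqref{eq:JJ} vanishes at $\si_j$ for $j>n$ and is positive at $\si_n$. Also $\tilde t=r+n$, so by \eqref{eq:shift} the second square root is a positive constant times $\sqrt{W(\zeta)}\,(r\pm i\zeta)_n$.

The unitary operator $R_\tau$ maps the first sequence of functions, $n=0,1,\dots$, to the second. It therefore also matches their Gram--Schmidt orthonormalizations. The first sequence gives the delta functions at the $\si_n$. The second gives $\sqrt W\,P_n$, since $(r\pm i\zeta)_n$ is monic of degree $n$ in $\zeta^2$ and $W$ is the orthogonality weight of the stated Wilson polynomials \cite{Wi}.

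(iii) The automorphism used for \eqref{eq:CG-} interchanges $J_1$ and $J_2$. So (ii) describes $R_\tau^{-1}$, which is the transpose of $R_\tau$.
\end{proof}

\begin{rem}
The kernel in (i) is unique in the sense of Remark \ref{rem:unique}. That argument, applied to the $v_\la$ with $t>0$, determines it on $(0,\infty)$. Each decrease of $t$ by one then brings in at most one new mass point.
\end{rem}

\begin{rem}
Take $\la=\eps$. By \eqref{eq:U}, part (i) reads
\[
\begin{split}
U={}&\tfrac2\pi\sin\pi(\hf-k_1-\eps+k_3\pm i\tau)\,\Ga(2k_1)\Ga(2k_3)\Ga(\pm2i\tau)\\
&\times\Ga(\hf+k_1+\eps\pm i\si)\Ga(\hf+k_3-\eps\pm i\zeta)\,\phi_\zeta(\si;k_1+i\rho,k_3+i\tau,k_3-i\tau,1-k_1+i\rho).
\end{split}
\]
This is the first case of \cite[Thm.~5.4]{Gr06}, where the factor $2/\pi$ is misprinted as $2$. Parts (ii) and (iii) are the two polynomial cases of that theorem, with $n=j-l$. The two discrete values of $\tau$ displayed there should be interchanged, as \cite[Rem.~5.2]{Gr06} also shows. The normalization at discrete points is partly left to the reader in \cite{Gr06}. Here it is fixed, together with all signs, by \eqref{eq:CG+} and \eqref{eq:CG-}.
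\end{rem}

\end{document}
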